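\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{conj}[thm]{Conjecture}
  \newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}

\title[The coefficients of the colored Jones polynomials]
{The coefficients of the colored Jones polynomials of the figure-eight knot
and its cone manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

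\begin{abstract}
We find the size, the position and the sign pattern of the largest coefficients
of the colored Jones polynomials of the figure-eight knot.
Their exponential growth rate is half the length of the singular geodesic of a
certain hyperbolic cone manifold, and is strictly greater than the rate in the
volume conjecture.
The same strict inequality holds for every hyperbolic two-bridge knot that
satisfies the volume conjecture.
\end{abstract}
\maketitle

\section{Introduction}
For a knot $K\subset S^3$, write its $N$-dimensional colored Jones polynomial as
\[
  J_N(K;q)=\sum_{j\in\Z}a_{N,j}(K)\,q^j ,
\]
with the normalization in which the unknot has the value $1$.
The volume conjecture of R.~Kashaev \cite{Ka}, in the form given by
H.~Murakami and J.~Murakami \cite{MM}, concerns one value of this polynomial.

\begin{conj}\label{conj:VC}
For every hyperbolic knot $K$,
\[
  \lim_{N\to\infty}\frac{\log|J_N(K;e^{2\pi i/N})|}{N}
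  =\frac{\Vol(S^3\setminus K)}{2\pi}.
\]
\end{conj}

The polynomial has $O(N^2)$ terms, and most work on its coefficients is about
the two ends.
For alternating knots the first and the last $N$ coefficients stabilize up to
sign.
This was conjectured by O.~Dasbach and X.-S.~Lin \cite{DL} and proved by
C.~Armond \cite{Ar} and by S.~Garoufalidis and T.~L\^e \cite{GL2}.
To measure all the coefficients, put
\begin{align*}
  h(K)&:=\limsup_{N\to\infty}\frac1N\log\max_j|a_{N,j}(K)|,\\
  v(K)&:=\limsup_{N\to\infty}\frac1N\log|J_N(K;e^{2\pi i/N})|.
\end{align*}
Replacing the maximum by the sum does not change $h(K)$, so $v(K)\le h(K)$.
Garoufalidis and L\^e \cite{GL} showed that $h(K)$ is finite.
K.~Walsh \cite{Wa1,Wa2} began the study of the middle coefficients, of their
wave-like patterns and of their growth rate.
We consider the following problem.

\begin{prob}\label{prob}
For a hyperbolic knot $K$, describe the largest coefficients of $J_N(K;q)$ and
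determine $h(K)$. Is $2\pi h(K)$ the volume of $S^3\setminus K$?
\end{prob}

As far as we know, $h(K)$ has not been determined for any hyperbolic knot.

For the figure-eight knot $E$, much is known about values at points near $q=1$.
H.~Murakami \cite{Mu} related $J_N(E;e^{2\pi ir/N})$, for a fixed real $r$ near
$1$, to the volume of a cone manifold.
H.~Murakami and Y.~Yokota \cite{MY} studied complex $r$ by turning the sum that
defines $J_N$ into a contour integral.
K.~H.~Wong and T.~K.-K.~Au \cite{WA} obtained asymptotic expansions when the
color and the order of the root of unity have a fixed limiting ratio.
A coefficient, however, depends on the values on the whole unit circle.

Here we solve Problem~\ref{prob} for the figure-eight knot, and the answer to
its last question is no:
\[
  h(E)\approx0.3280,
  \qquad\text{whereas}\qquad
  \frac{\Vol(S^3\setminus E)}{2\pi}\approx0.3231 .
\]
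The largest coefficients are not in the middle.
They form two Gaussian wave packets centered at $j\approx\pm0.532N^2$.
We also show that the answer is no for every hyperbolic two-bridge knot that
satisfies Conjecture~\ref{conj:VC}, and hence for infinitely many knots.

The plan of the proof is the one used by C.~Sudler \cite{Su} and
E.~M.~Wright \cite{Wr} for $\prod_{k\le n}(1-q^k)$: locate the maximum on the
unit circle, and apply the saddle point method there.
In our case the polynomial is a sum, and on some arcs its terms are much larger
than its maximum.
We prove that these terms cancel by means of a contour integral, as in
\cite{MY}.

\section{Main result}
We begin with the cone manifolds.
Let $\Lambda(s):=-\int_0^s\log|2\sin u|\,du$ be the Lobachevsky function.
It is odd, has period $\pi$, and attains its maximum at $\pi/6$.
For $0\le\theta\le2\pi/3$ put
\begin{align*}
  \alpha=\alpha(\theta)&:=\arccos(\cos\theta-\tfrac12),\\
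  V(\theta)&:=2\Lambda\Bigl(\frac{\alpha+\theta}2\Bigr)
             +2\Lambda\Bigl(\frac{\alpha-\theta}2\Bigr),\\
  \lambda(\theta)&:=\arccosh(2+\cos\theta-2\cos^2\theta).
\end{align*}
For $0<\theta<2\pi/3$ there is a hyperbolic cone structure on $S^3$ with cone
angle $\theta$ along $E$.
Its volume is $V(\theta)$ and its singular geodesic has length
$2\lambda(\theta)$; see \cite{MR,Mu}.
Moreover $V(0)=4\Lambda(\pi/6)=\Vol(S^3\setminus E)=2.029\dots$ and
$V(2\pi/3)=0$.
We put
\[
  G(\theta):=\frac{V(\theta)}{2\pi-\theta}.
\]

\begin{lem}\label{lem:G}
The function $G$ attains its maximum on $[0,2\pi/3]$ at exactly one point
$\theta_0$.
We have $0<\theta_0<\pi/3$, $G(\theta_0)=\lambda(\theta_0)$, and
$G''(\theta_0)=-\lambda'(\theta_0)/(2\pi-\theta_0)<0$.
\end{lem}
\begin{proof}
Put $s_\pm:=\sin((\alpha\pm\theta)/2)$.
Then $s_+\ge s_->0$ and $4s_+s_-=2\cos\theta-2\cos\alpha=1$.
So the terms with $\alpha'$ cancel in $V'$, and $V'=-\log(s_+/s_-)$.
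Since
\[
  \frac{s_+}{s_-}+\frac{s_-}{s_+}=4s_+^2+4s_-^2
  =4-4\cos\alpha\cos\theta=2\cosh\lambda,
\]
we get $V'=-\lambda$.
Hence $G'=D/(2\pi-\theta)^2$, where
\[
  D:=V-(2\pi-\theta)\lambda,\qquad D'=-(2\pi-\theta)\lambda'.
\]
On $(0,2\pi/3)$ we have $\lambda'>0$ if $\cos\theta>1/4$, and $\lambda'<0$ if
$\cos\theta<1/4$.
So $D$ first decreases from $D(0)>0$ and then increases to $D(2\pi/3)=0$.
It therefore changes sign exactly once, at a point $\theta_0$.
Since $\lambda(\pi/3)=\arccosh2>1$, we have $D(\pi/3)<V(0)-5\pi/3<0$, and so
$\theta_0<\pi/3$.
The remaining assertions follow from $D(\theta_0)=0$.
\end{proof}

We now put $\phi_0:=2\pi-\theta_0$, $\alpha_0:=\alpha(\theta_0)$, and
\begin{gather*}
  h:=G(\theta_0)=\lambda(\theta_0),\qquad
  x_0:=\frac{2\pi^2}{\phi_0^2},\\
  \kappa:=\frac{\lambda'(\theta_0)}{\phi_0}-\frac{4\pi^2i}{\phi_0^3},\qquad
  C:=\frac1{\sin(\theta_0/2)\sqrt{2\phi_0\sin\alpha_0}}.
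\end{gather*}
Note that $\Re\kappa>0$; we take $\sqrt\kappa$ with positive real part.
The approximate values, which the proofs do not use, are
$\theta_0\approx0.1917$, $h\approx0.3280$, $x_0\approx0.532$,
$\kappa\approx0.274-0.175i$ and $C\approx3.20$.

Our main result is the following.
We abbreviate $a_{N,j}(E)$ to $a_{N,j}$.
Since $a_{N,-j}=a_{N,j}$, it suffices to consider $j\ge0$.

\begin{thm}\label{thm:main}
For $j\ge0$ put
\[
  \omega:=\frac{j-x_0N^2}{N^{3/2}},\qquad
  \Psi:=\frac{2\pi^2N}{\phi_0}+\frac{j\phi_0}{N}.
\]
\begin{enumerate}
\item As $N\to\infty$, uniformly in $j\ge0$,
\[
  a_{N,j}=(-1)^N\frac{Ce^{Nh}}{N}
  \left\{
    \Im\left(\frac1{\sqrt\kappa}
      \exp\Bigl(i\Psi-\frac{\omega^2}{2\kappa}\Bigr)\right)+o(1)
  \right\}.
\]
\item For every $\varepsilon>0$ there is $\gamma>0$ such that, for all large
$N$, we have $|a_{N,j}|\le e^{N(h-\gamma)}$ whenever
$|j/N^2-x_0|\ge\varepsilon$.
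\end{enumerate}
\end{thm}

\begin{rem}
Each packet has width of order $N^{3/2}$, and inside it the coefficients
oscillate with period asymptotic to $2\pi N/\phi_0\approx1.03N$.
By (2), the central coefficient $a_{N,0}$ is exponentially smaller than the
largest one.
\end{rem}

\begin{cor}\label{cor:max}
We have $\max_j|a_{N,j}|\sim C|\kappa|^{-1/2}e^{Nh}/N$, and the maximum is
attained only where $|j|=x_0N^2+o(N^{3/2})$.
In particular
\[
  h(E)=\max_{0\le\theta\le2\pi/3}\frac{V(\theta)}{2\pi-\theta}
  >\frac{\Vol(S^3\setminus E)}{2\pi},
\]
and $2h(E)$ is the length of the singular geodesic at cone angle $\theta_0$.
\end{cor}

We do not determine $h(K)$ for other knots, but we can prove the strict
inequality for many of them.

\begin{thm}\label{thm:bridge}
If $K$ is a two-bridge knot with $h(K)>0$, then $v(K)<h(K)$.
Consequently $2\pi h(K)>\Vol(S^3\setminus K)$ for every hyperbolic two-bridge
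knot that satisfies Conjecture~\ref{conj:VC}.
\end{thm}

Conjecture~\ref{conj:VC} is known for the hyperbolic knots with five, six and
seven crossings \cite{Oh5,OY,Oh7}, and for an infinite family of twist knots
\cite{CZ}.
All of these are two-bridge knots.
Theorem~\ref{thm:bridge} is proved in the Appendix.

\section{The colored Jones polynomials on the unit circle}
We use the formula of K.~Habiro \cite{Ha} and T.~L\^e (see also \cite{Ma}):
\begin{equation}\label{eq:Habiro}
  J_N(E;e^{it})=\sum_{k\ge0}A_k(t),\qquad
  A_k(t):=\prod_{j=1}^k(2\cos Nt-2\cos jt).
\end{equation}
Note that $A_k=0$ for $k\ge N$.
The size of the terms is governed by the functions
\begin{align*}
  F(y,\phi)&:=\int_0^y\log|2\cos\phi-2\cos2s|\,ds
  =-\Lambda\Bigl(y+\frac\phi2\Bigr)-\Lambda\Bigl(y-\frac\phi2\Bigr),\\
  \Phi(c,\phi)&:=\frac2\phi F\Bigl(\frac{c\phi}2,\phi\Bigr)\qquad(\phi>0).
\end{align*}
For all real $y$ and $\phi$ we have
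\begin{equation}\label{eq:Fbasic}
  F(y,2\pi-\phi)=F(y,\phi),\qquad F(\pi/2,\phi)=0,\qquad F(y,\phi)\le V(0)/2.
\end{equation}

\begin{lem}\label{lem:F}
Let $\phi=2\pi-\theta$ with $0<\theta<\pi$.
\begin{enumerate}
\item The maximum of $F(\cdot,\phi)$ on $[\pi/2,\phi/2]$ is $0$ if
$\theta\ge2\pi/3$, and is $V(\theta)/2$ otherwise.
\item On $[0,1]\times(5\pi/3,2\pi)$ the function $\Phi$ has maximum $h$, attained
only at $(c_0,\phi_0)$, where $c_0:=(2\pi-\alpha_0)/\phi_0<1$.
At this point its Hessian is negative definite and
$\partial^2\Phi/\partial c^2=-2\phi_0\sin\alpha_0$.
\end{enumerate}
\end{lem}
\begin{proof}
On $[\pi/2,\pi-\theta/2]$ the function $2\cos\theta-2\cos2y$ decreases from
$2\cos\theta+2$ to $0$.
If $\theta\ge2\pi/3$ it is at most $1$, so $F$ decreases from $0$.
Otherwise $F$ has a unique maximum on this interval, at $y=\pi-\alpha/2$.
There $F=V(\theta)/2$ and $\partial^2F/\partial y^2=-4\sin\alpha$.
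This proves (1).

If $\theta<\pi/3$, the integrand of $F$ is negative on $[0,\alpha/2)$ and
positive on $(\alpha/2,\pi/2]$.
Hence $F\le0$ on $[0,\pi/2]$.
So $\Phi(\cdot,\phi)$ has a unique maximum on $[0,1]$, at $c=(2\pi-\alpha)/\phi$,
with value $G(\theta)$ and second derivative $-2\phi\sin\alpha$.
Now (2) follows from Lemma~\ref{lem:G}.
\end{proof}

Let $(t_N)$ be a bounded real sequence, indexed by an infinite set of integers
$N$.
We call it \emph{generic} if $N\dist(nt_N,2\pi\Z)\to\infty$ for every integer
$n\ge1$.
We say that it has \emph{type} $(b,\phi)$ if
\[
  t_N=\frac{2\pi a}{b}+\frac{\phi_N}{bN},\qquad \phi_N\to\phi\in\R,
\]
with fixed coprime integers $a$ and $b\ge1$.
A sequence that is not generic has a subsequence of some type.

\begin{lem}\label{lem:generic}
If $(t_N)$ is generic, then $\max_k|A_k(t_N)|\le e^{o(N)}$.
\end{lem}
\begin{proof}
The function $\log|2\sin(s/2)|$ has mean zero.
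So for $\varepsilon>0$ there is a real trigonometric polynomial
$L(s)\ge\log|2\sin(s/2)|$ with mean at most $\varepsilon$.
For each fixed $n\ne0$, the geometric sums $\sum_{j=1}^ke^{injt_N}$ are $o(N)$
uniformly in $k$.
Hence for $k<N$
\[
  \log|A_k(t_N)|
  \le\sum_{j=1}^k\bigl\{L((N+j)t_N)+L((N-j)t_N)\bigr\}
  \le2\varepsilon N+o(N).\qedhere
\]
\end{proof}

Now let $(t_N)$ have type $(b,\phi)$.
We group the factors of $A_k$ in blocks of length $b$.
Fix a residue $0\le r<b$ and put, for $z\in\C$,
\[
  w(z):=-\prod_{j=r-b+1}^{r}
  \Bigl(2\cos Nt_N-2\cos\Bigl(\frac{\phi_Nz}{N}+jt_N\Bigr)\Bigr),
  \qquad
  \xi=y+i\eta:=\frac{b\phi_Nz}{2N}.
\]
Then
\begin{equation}\label{eq:block}
  A_{bl+r}(t_N)=(-1)^lA_r(t_N)\,w(1)\cdots w(l),\qquad |A_r(t_N)|\le4^b.
\end{equation}
We have $jt_N\to2\pi aj/b$ for each fixed $j$, and
$bNt_N\equiv\phi_N\pmod{2\pi}$.
So the identity
\[
  \prod_{j\bmod b}\bigl(2\cos\beta-2\cos(\zeta+2\pi j/b)\bigr)
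  =2\cos b\beta-2\cos b\zeta
\]
gives
\begin{equation}\label{eq:w}
  w(z)=2\cos2\xi-2\cos\phi+o(1)\,e^{2|\eta|}
  \qquad\text{uniformly in }z\in\C.
\end{equation}
If $\phi=0$, then $w(l)=o(1)$ uniformly for $0\le l\le N$, so the terms
$A_k(t_N)$ are bounded.
For $\phi>0$ we put
\[
  U(y,\eta):=\int_0^y\log|2\cos2(s+i\eta)-2\cos\phi|\,ds .
\]
This function is continuous, and $U(y,0)=F(y,\phi)$.

\begin{lem}\label{lem:Riemann}
Let $\phi>0$.
Uniformly for $\Re z\ge0$ with $\xi$ in a bounded set,
\[
  \frac1N\sum_{0\le j<\lfloor\Re z\rfloor}\log|w(z-j)|
  \le\frac{2}{b\phi}U(y,\eta)+o(1).
\]
In particular, uniformly for $0\le k<N$,
\begin{equation}\label{eq:term}
  \frac1N\log|A_k(t_N)|\le\frac1b\Phi\Bigl(\frac kN,\phi\Bigr)+o(1).
\end{equation}
\end{lem}
\begin{proof}
Replacing $\log|\cdot|$ by $\log\max(|\cdot|,\varepsilon)$ does not decrease the
left side.
By \eqref{eq:w} the result is, up to $o(1)$, a Riemann sum of a continuous
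function.
So it equals $\frac{2}{b\phi}U_\varepsilon(y,\eta)+o(1)$ uniformly, where
$U_\varepsilon$ is defined by the same truncation.
As $\varepsilon\to0$, the continuous functions $U_\varepsilon$ decrease to $U$,
uniformly on compact subsets of $\{y\ge0\}$ by Dini's theorem.
This proves the first inequality, and \eqref{eq:term} follows from
\eqref{eq:block}.
\end{proof}

The bound \eqref{eq:term} is not sufficient, because for example
$\Phi(2/3,\pi)=V(0)/\pi$ is nearly $2h$.
The next lemma shows that such large terms cancel.

\begin{lem}\label{lem:cancel}
Let $0<\phi<2\pi$ and $0<y_1<\pi/2$, and put $l_1:=\lfloor2Ny_1/(b\phi)\rfloor$.
Then
\[
  \frac1N\log\Bigl|\sum_{0\le k<b(l_1+1)}A_k(t_N)\Bigr|
  \le\frac{2}{b\phi}\max\{0,F(y_1,\phi)\}+o(1).
\]
\end{lem}
\begin{proof}
We treat each residue $r$ separately.
First we interpolate the products in \eqref{eq:block} by a holomorphic function.

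Since $\cos\phi\ne1$, the function $2\cos2\xi-2\cos\phi$ is positive on the
imaginary axis.
On a thin vertical strip about this axis its modulus is at least a positive
constant times $e^{2|\eta|}$.
By \eqref{eq:w}, for large $N$ there is a holomorphic branch of $\log w(u)$ on
$|\Re u|\le3$ that satisfies $\log w(u)=O(1+|u|/N)$, and whose imaginary part is
uniformly $o(1)$ on the imaginary axis.
Put $W(u):=\int_0^u\log w$.
It has at most quadratic growth.
Integrating first along the imaginary axis and then horizontally, we get
\begin{equation}\label{eq:ReW}
  |\Re W(u)|\le o(1)|u|+O(1)\qquad(|\Re u|\le3).
\end{equation}
For $|\Re z|<2$ put
\[
  T(z):=\frac\pi2\int_{-\infty}^{\infty}
  \frac{W(z+\frac12+is)}{\cosh^2\pi s}\,ds,
  \qquad f(z):=e^{T(z)-T(0)}.
\]
Integrate $\pi^2W(u)/\sin^2\pi(u-z)$ around the strip $|\Re(u-z)|\le1/2$.
The residue theorem gives $T(z)-T(z-1)=W'(z)$, that is,
\[
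  f(z)=w(z)f(z-1).
\]
Since $w$ is entire, this equation extends $f$ holomorphically to $\Re z>-2$.
We have $f(l)=w(1)\cdots w(l)$ for every integer $l\ge0$.
By \eqref{eq:ReW}, $\log|f(z)|=o(N)$ when $|\Re z|\le1$ and $\eta$ is bounded.
Together with Lemma~\ref{lem:Riemann} this gives
\begin{equation}\label{eq:f}
  \frac1N\log|f(z)|\le\frac2{b\phi}U(y,\eta)+o(1),
\end{equation}
uniformly for $\Re z\ge-1$ and bounded $\xi$.

Fix $Y>0$ with $(\pi-2y_1)Y\ge y_1\log4$.
Let $R$ be the rectangle given by $-1/2\le\Re z\le l_1+1/2$ and $|\eta|\le Y$.
Then
\[
  \sum_{l=0}^{l_1}(-1)^lf(l)=\frac1{2i}\int_{\partial R}\frac{f(z)}{\sin\pi z}\,dz.
\]
On $\partial R$ we have $|\sin\pi z|\ge e^{\pi|\Im z|}/4$ for large $N$.
So by \eqref{eq:f} the integrand has modulus at most
\[
  \exp\Bigl(\frac{2N}{b\phi}\bigl(U(y,\eta)-\pi|\eta|\bigr)+o(N)\Bigr).
\]
The length of $\partial R$ is $O(N)$.
It remains to show that $U-\pi|\eta|\le\max\{0,F(y_1,\phi)\}$ on the boundary of
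$[0,y_1]\times[-Y,Y]$.

On the left side $U=0$.
On the horizontal sides, the inequality $|2\cos2\xi-2\cos\phi|\le4e^{2|\eta|}$
gives $U-\pi Y\le y_1\log4-(\pi-2y_1)Y\le0$.
For the right side we write
\[
  |2\cos2(s+i\eta)-2\cos\phi|
  =|2\sin(s+\phi/2+i\eta)|\,|2\sin(s-\phi/2+i\eta)|.
\]
This is invariant under $s\mapsto\pi-s$, and by Jensen's formula its logarithm
has mean $2|\eta|$ on $0\le s\le\pi$.
Hence $U(\pi/2,\eta)=\pi|\eta|$.
Moreover, for fixed $s$ each factor is smallest at $\eta=0$.
Therefore
\[
  U(y_1,\eta)-\pi|\eta|=U(y_1,\eta)-U(\pi/2,\eta)
  \le U(y_1,0)-U(\pi/2,0)=F(y_1,\phi).\qedhere
\]
\end{proof}

From now on we put $c_k:=(k+\frac12)/N$.

\begin{prop}\label{prop:minor}
For every sufficiently small $\delta>0$ there is $\gamma>0$ such that the
following hold for all large $N$.
\begin{enumerate}
\item If $0\le t\le\pi$ and $|Nt-\phi_0|\ge\delta$, then
$|J_N(E;e^{it})|\le e^{N(h-\gamma)}$.
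\item If $|Nt-\phi_0|\le\delta$ and $|c_k-c_0|\ge\delta$, then
$|A_k(t)|\le e^{N(h-\gamma)}$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that (1) fails.
Then there is a sequence $t_N\in[0,\pi]$ with $|Nt_N-\phi_0|\ge\delta$ along
which $\frac1N\log|J_N(E;e^{it_N})|$ converges to some $\rho\ge h$.
By Lemma~\ref{lem:generic} it is not generic, so we may assume that it has a
type.
Since $J_N(E;e^{it})$ is even in $t$, we may apply the lemmas above to whichever
of $(t_N)$ and $(-t_N)$ has a type $(b,\phi)$ with $\phi\ge0$.

If $\phi=0$, the terms are bounded and $\rho\le0$.
If $\phi\ge2\pi$, then \eqref{eq:term} and \eqref{eq:Fbasic} give
$\rho\le V(0)/(b\phi)\le G(0)<h$.
So $0<\phi<2\pi$.

We apply Lemma~\ref{lem:cancel} to the terms with $k<b(l_1+1)$, and
\eqref{eq:term} to the remaining non-zero terms, if there are any.
Letting $y_1\to\pi/2$ and using $F(\pi/2,\phi)=0$, we get $\rho\le0$ if
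$\phi\le\pi$, and
\[
  \rho\le\frac2{b\phi}\max_{\pi/2\le y\le\phi/2}F(y,\phi)
\]
if $\phi>\pi$.
By Lemma~\ref{lem:F}(1) it follows that $\theta:=2\pi-\phi$ is less than
$2\pi/3$, and that $h\le\rho\le G(\theta)/b$.
Lemma~\ref{lem:G} now forces $b=1$ and $\phi=\phi_0$.
As $t_N\in[0,\pi]$, this means $Nt_N\to\phi_0$, a contradiction.

Suppose that (2) fails.
Then there are sequences with $Nt_N\to\phi$ and $k_N/N\to c\in[0,1]$, where
$|\phi-\phi_0|\le\delta$ and $|c-c_0|\ge\delta$, for which \eqref{eq:term} gives
$\Phi(c,\phi)\ge h$.
For small $\delta$ this contradicts Lemma~\ref{lem:F}(2).
\end{proof}

Next we evaluate the terms that Proposition~\ref{prop:minor} does not cover.
Put $\theta:=2\pi-\phi$ and $y:=c\phi/2$.
At $(c_0,\phi_0)$ both of the numbers $y\pm\theta/2$ lie in $(0,\pi)$.
So near this point
\begin{equation}\label{eq:Phi}
  \Phi(c,\phi)=\frac2\phi\sum_{\pm}\int_0^{y\pm\theta/2}\log(2\sin s)\,ds,
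\end{equation}
and this formula extends $\Phi$ holomorphically to complex $\phi$.
Let $Q_\delta$ be the square $|\Re\phi-\phi_0|\le\delta$, $|\Im\phi|\le\delta$.

\begin{lem}\label{lem:major}
Let $\delta$ be small.
For $|c_k-c_0|\le\delta$ we have
\[
  A_k\Bigl(\frac\phi N\Bigr)=(-1)^N\sin\Bigl(\frac{2\pi^2N}{\phi}\Bigr)B_k(\phi),
\]
where $B_k$ is holomorphic on $Q_\delta$ and real for real $\phi$.
Uniformly in $k$ and $\phi\in Q_\delta$,
\[
  B_k(\phi)=\frac{e^{N\Phi(c_k,\phi)}}{\sin(\theta/2)}\bigl(1+O(1/N)\bigr).
\]
\end{lem}
\begin{proof}
Put $M:=2\pi N/\phi$ and $g(s):=(\sin s)/s$.
Since $\sin(\pi N/M)=\sin(\theta/2)$, formula \eqref{eq:Habiro} gives
\begin{align*}
  2\sin\frac\theta2\,A_k\Bigl(\frac\phi N\Bigr)
  &=(-1)^k\prod_{n=N-k}^{N+k}2\sin\frac{\pi n}M\\
  &=(-1)^k\prod_{n=N-k}^{N+k}\frac{2\pi(M-n)}{M}\,
    g\Bigl(\frac{\pi(n-M)}{M}\Bigr).
\end{align*}
With $y=c_k\phi/2$, put
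$z_\pm:=k+\frac12\pm(M-N)=\frac M\pi(y\pm\frac\theta2)$.
By the reflection formula,
\[
  \prod_{n=N-k}^{N+k}(M-n)=\frac{\Gamma(M-N+k+1)}{\Gamma(M-N-k)}
  =(-1)^{N+k}\frac{\sin\pi M}{\pi}\prod_\pm\Gamma\bigl(z_\pm+\tfrac12\bigr).
\]
Since $\pi M=2\pi^2N/\phi$ and $z_++z_-=2k+1$, the factorization holds with
\[
  B_k=\frac1{\sin(\theta/2)}
  \prod_\pm\Bigl(\frac{2\pi}M\Bigr)^{z_\pm}
  \frac{\Gamma(z_\pm+\frac12)}{\sqrt{2\pi}}
  \prod_{n=N-k}^{N+k}g\Bigl(\frac{\pi(n-M)}{M}\Bigr).
\]
The numbers $z_\pm$ are of order $N$ and have small arguments.
By Stirling's formula, the factor indexed by $\pm$ has logarithm
\[
  z_\pm\log\frac{2\pi z_\pm}M-z_\pm+O(1/N)
  =\frac M\pi\int_0^{y\pm\theta/2}\log(2s)\,ds+O(1/N).
\]
The function $\log g$ is even and holomorphic on $|\Re s|<\pi$.
By the midpoint rule, the last product has logarithm
\[
  \frac M\pi\int_{-y-\theta/2}^{y-\theta/2}\log g(s)\,ds+O(1/N).
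\]
By \eqref{eq:Phi} these three logarithms add up to $N\Phi(c_k,\phi)+O(1/N)$.
\end{proof}

\section{Proof of the main theorem}
Fix $\delta>0$ small enough for Proposition~\ref{prop:minor} and
Lemma~\ref{lem:major}.
By Lemma~\ref{lem:F}(2) we may also assume that, for some $\beta>0$,
\begin{equation}\label{eq:quad}
  \Phi(c,\phi)\le h-\beta(c-c_0)^2-\beta(\phi-\phi_0)^2
\end{equation}
for all real $c$ and $\phi$ with $|c-c_0|\le\delta$ and $|\phi-\phi_0|\le\delta$.
Put
\[
  B(\phi):=\sum_{|c_k-c_0|\le\delta}B_k(\phi),\qquad
  I(x):=\int_{\phi_0-\delta}^{\phi_0+\delta}B(\phi)
  \exp\Bigl(iN\Bigl(\frac{2\pi^2}{\phi}+x\phi\Bigr)\Bigr)d\phi .
\]
Since $J_N(E;e^{it})$ is even in $t$,
\[
  a_{N,j}=\frac1\pi\int_0^\pi J_N(E;e^{it})\cos jt\,dt .
\]
We substitute $t=\phi/N$ and apply Proposition~\ref{prop:minor} and
Lemma~\ref{lem:major}.
For some $\gamma>0$ we obtain, uniformly in $j$,
\begin{equation}\label{eq:aI}
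  a_{N,j}=\frac{(-1)^N}{2\pi N}
  \Im\Bigl(I\Bigl(\frac j{N^2}\Bigr)+I\Bigl(-\frac j{N^2}\Bigr)\Bigr)
  +O\bigl(e^{N(h-\gamma)}\bigr).
\end{equation}

\begin{lem}\label{lem:I}
Put $\omega:=\sqrt N(x-x_0)$ and $\Psi:=N(2\pi^2/\phi_0+x\phi_0)$.
Uniformly in $x\in\R$,
\[
  I(x)=2\pi Ce^{Nh}
  \left\{\frac1{\sqrt\kappa}\exp\Bigl(i\Psi-\frac{\omega^2}{2\kappa}\Bigr)
  +o(1)\right\}.
\]
\end{lem}
\begin{proof}
Put $\phi=\phi_0+s/\sqrt N$.
Then we have the exact identity
\[
  N\Bigl(\frac{2\pi^2}\phi+x\phi\Bigr)
  =\Psi+\omega s+\frac{2\pi^2s^2}{\phi_0^2\phi}.
\]
Hence $I(x)=e^{Nh+i\Psi}\int_\R H_N(s)e^{i\omega s}\,ds$, where
\[
  H_N(s):=\frac{e^{-Nh}}{\sqrt N}B(\phi)
  \exp\Bigl(\frac{2\pi^2is^2}{\phi_0^2\phi}\Bigr)
\]
for $|s|\le\delta\sqrt N$, and $H_N(s):=0$ otherwise.
Note that $H_N$ does not depend on $x$.
By \eqref{eq:quad}, $H_N(s)=O(e^{-\beta s^2})$ uniformly in $N$.

Now fix $s$.
The points $c_k$ have spacing $1/N$, and the maximum of $\Phi(\cdot,\phi)$ is
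$G(2\pi-\phi)$.
So Laplace's method, with Lemmas~\ref{lem:F} and \ref{lem:major}, gives
\[
  B(\phi)\sim\frac1{\sin(\theta_0/2)}
  \sqrt{\frac{\pi N}{\phi_0\sin\alpha_0}}\;e^{NG(2\pi-\phi)}
  =\sqrt{2\pi N}\,Ce^{NG(2\pi-\phi)}.
\]
By Lemma~\ref{lem:G},
$NG(2\pi-\phi)=Nh-\lambda'(\theta_0)s^2/(2\phi_0)+o(1)$.
Therefore $H_N(s)\to\sqrt{2\pi}\,Ce^{-\kappa s^2/2}$.
By dominated convergence this also holds in $L^1(\R)$, so the Fourier transforms
converge uniformly in $\omega$.
Finally,
\[
  \int_\R e^{-\kappa s^2/2+i\omega s}\,ds
  =\sqrt{2\pi/\kappa}\;e^{-\omega^2/(2\kappa)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:decay}
For every $\varepsilon>0$ there is $\gamma>0$ such that
$I(x)=O(e^{N(h-\gamma)})$, uniformly for $|x-x_0|\ge\varepsilon$.
\end{lem}
\begin{proof}
Let $\phi=\phi_0+d+i\sigma\in Q_\delta$, where $\sigma(x-x_0)\ge0$.
Since $\Phi$ is real for real arguments, \eqref{eq:quad} gives
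$\Re\Phi(c_k,\phi)\le h-\beta d^2+O(\sigma^2)$.
We also have
\[
  \Re\Bigl(i\Bigl(\frac{2\pi^2}\phi+x\phi\Bigr)\Bigr)
  =-\sigma\Bigl(x-\frac{2\pi^2}{|\phi|^2}\Bigr)
  \le-\varepsilon|\sigma|+O(|\sigma d|+\sigma^2).
\]
So there is a constant $C_1>0$ such that the integrand of $I(x)$ is
\[
  O\Bigl(N\exp\Bigl(N\bigl(h-\tfrac12\beta d^2
  -\varepsilon|\sigma|+C_1\sigma^2\bigr)\Bigr)\Bigr).
\]
Put $\sigma_0:=\min\{\delta,\varepsilon/(2C_1)\}$.
We replace the path of integration by the other three sides of the rectangle
$|d|\le\delta$, $|\sigma|\le\sigma_0$, $\sigma(x-x_0)\ge0$.
On the vertical sides the coefficient of $N$ in the exponent is at most
$h-\beta\delta^2/2$.
On the horizontal side it is at most $h-\varepsilon\sigma_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $j\ge0$.
Since $x_0>0$, Lemma~\ref{lem:decay} shows that the term $I(-j/N^2)$ in
\eqref{eq:aI} can be absorbed in the error, after decreasing $\gamma$.
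Part (1) now follows from Lemma~\ref{lem:I} with $x=j/N^2$, and part (2) from
Lemma~\ref{lem:decay}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
The imaginary part in Theorem~\ref{thm:main}(1) has absolute value at most
$|\kappa|^{-1/2}\exp(-\frac12\omega^2\Re\kappa^{-1})$, and $\Re\kappa^{-1}>0$.
For $|j-x_0N^2|\le N$ we have $\omega=o(1)$, while $\Psi$ runs through more than
a full period in steps of $\phi_0/N$.
So the value $|\kappa|^{-1/2}$ is attained up to $o(1)$, and this can happen only
where $\omega=o(1)$.
The remaining assertions follow from Lemma~\ref{lem:G}, since
$h=G(\theta_0)>G(0)$.
\end{proof}

\section*{Appendix. Two-bridge knots}
We prove Theorem~\ref{thm:bridge}.
We show that the value of $J_N$ at $e^{2\pi i/N}$ can be recovered from slightly
smaller colors with very little loss.
The recursion that we use comes from the action of the boundary torus on the
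skein module, as in \cite{FGL,Le}.
Bounding a solution of such a recursion by its characteristic roots is the idea
of \cite{GG}.

Let $K$ be a two-bridge knot, and let $\mathcal S$ be the Kauffman bracket skein
module of its exterior over $\C[A^{\pm1}]$.
Let $\mathfrak m$, $\mathfrak l$ and $\mathfrak n$ be the meridian, the longitude,
and a curve of slope $\pm1$ on the boundary torus.
They act on $\mathcal S$.
We need two known results.
\begin{itemize}
\item[(a)] The module $\mathcal S$ is free over $\C[A^{\pm1},\mathfrak m]$, with a
finite basis $s_1,\dots,s_d$ in which $s_1$ is the empty link \cite{Le}.
\item[(b)] At $A=-1$ it is a commutative algebra.
Its homomorphisms to $\C$ are given by the $SL_2(\C)$ representations of the knot
group, a closed curve being sent to minus its trace \cite{Bu,PS}.
\end{itemize}

For $s\in\mathcal S$ let $\langle n,s\rangle$ be the Kauffman bracket in $S^3$ of
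the union of $s$ and the $0$-framed knot $K$ with the $n$-dimensional color.
Taking the mirror image of $K$ changes neither $h(K)$ nor $v(K)$, so we may use
the convention
\[
  \langle n,s_1\rangle=(-1)^{n-1}[n]\,J_n(K;A^4),\qquad
  [n]:=\frac{A^{2n}-A^{-2n}}{A^2-A^{-2}}.
\]
Put $m:=-A^{2n}$.
For a suitable sign of the slope of $\mathfrak n$,
\begin{align*}
  \langle n,\mathfrak ms\rangle&=(m+m^{-1})\langle n,s\rangle,\\
  \langle n,\mathfrak ls\rangle&=\langle n+1,s\rangle+\langle n-1,s\rangle,\\
  \langle n,\mathfrak ns\rangle
  &=Am\langle n+1,s\rangle+Am^{-1}\langle n-1,s\rangle.
\end{align*}
The first two formulas are standard.
The third follows from the second, because a full twist multiplies the $n$th
color by $(-1)^{n-1}A^{n^2-1}$.

Write $\mathfrak ls_j=\sum_kP_{jk}(A,\mathfrak m)s_k$ and
$\mathfrak ns_j=\sum_kQ_{jk}(A,\mathfrak m)s_k$.
Eliminating $\langle n-1,s_j\rangle$, we see that the column vector
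$u_n:=(\langle n,s_j\rangle)_j$ satisfies
\[
  u_{n+1}=X(A,-A^{2n})\,u_n,\qquad
  X(A,m):=\frac{(A^{-1}Q-m^{-1}P)(A,m+m^{-1})}{m-m^{-1}} .
\]

\begin{lem}\label{lem:radius}
The spectral radius of $X(-1,m)$ tends to $1$ as $m\to1$.
\end{lem}
\begin{proof}
By (a) and (b), the matrices $P(-1,z)$ and $Q(-1,z)$ commute.
Their joint eigenvalues are the values of $\mathfrak l$ and $\mathfrak n$ at the
representations in which the meridian has trace $-z$.
Let $z=m+m^{-1}$ with $m\ne\pm1$, and consider such a representation.
Write the eigenvalues of the longitude as $-\ell^{\pm1}$, labeled so that those
of $\mathfrak n$ are $(m\ell)^{\pm1}$.
The corresponding eigenvalue of $X(-1,m)$ is
\[
  \frac{m\ell+m^{-1}\ell^{-1}-m^{-1}(\ell+\ell^{-1})}{m-m^{-1}}=\ell,
\]
and that of $P(-1,z)$ is $\ell+\ell^{-1}$.

If $z=2$, the image of the meridian is parabolic or central.
In the first case the longitude commutes with a parabolic element, and in the
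second case the whole representation is central.
So the eigenvalues of $P(-1,2)$ are $\pm2$.
By continuity of eigenvalues, every $\ell$ approaches $\{\pm1\}$ as $m\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Define row vectors over $\C(A,m)$ by
\[
  e_0:=(1,0,\dots,0),\qquad e_{j+1}(A,m):=e_j(A,A^2m)X(A,m).
\]
Then $\langle n+j,s_1\rangle=e_j(A,-A^{2n})u_n$.
Let $r$ be maximal such that $e_0,\dots,e_{r-1}$ are linearly independent.
By induction, every $e_j$ lies in their span.
Inverting a non-singular $r\times r$ submatrix of the matrix with rows
$e_0,\dots,e_{r-1}$, we find a $d\times r$ matrix $Z$ over $\C(A,m)$,
independent of $j$, such that $e_jZ$ is the coordinate vector of $e_j$ in this
basis.
Thus, with $m=-A^{2n}$ and away from poles,
\begin{equation}\label{eq:reduce}
  \langle N,s_1\rangle
  =\sum_{j=0}^{r-1}(e_{N-n}Z)_j(A,m)\,\langle n+j,s_1\rangle .
\end{equation}
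There is an integer $p$ such that $(A+1)^pZ$ is regular at $(-1,m)$ for all but
finitely many $m$.
By Lemma~\ref{lem:radius} we can therefore fix $0<\varepsilon<1/2$ with two
properties:
$(A+1)^pZ$ is regular at $(-1,e^{-\pi i\varepsilon})$, and
$X(-1,e^{-\pi is})$ has spectral radius less than $e^{h(K)/2}$ for
$0<s\le\varepsilon$.

Now put
\[
  n:=\lfloor(1-\varepsilon)N\rfloor,\qquad
  A:=-\exp\Bigl(\frac{\pi i}{2N}+\frac{\zeta}{N^3}\Bigr),\qquad|\zeta|=1.
\]
All the estimates below are uniform in $\zeta$.
Since $-A^{2n}\to e^{-\pi i\varepsilon}$, the matrix $Z$ in \eqref{eq:reduce} is
$O(N^p)$.
The exponents in $J_{n+j}$ are $O(N^2)$ and $|A|=1+O(N^{-3})$.
So the definition of $h(K)$ gives
\[
  |\langle n+j,s_1\rangle|\le\exp\bigl((1-\varepsilon)Nh(K)+o(N)\bigr)
  \qquad(0\le j<r).
\]

It remains to bound $e_{N-n}(A,-A^{2n})$.
It is the first row of the product of the matrices $X(A,-A^{2k})$ for
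$n\le k<N$.
Fix $0<\delta<\varepsilon$.
For these $k$ we have $|A^{2k}-A^{-2k}|\ge(N-k)/N$ when $N$ is large.
So the $k$th matrix has norm at most $C_2N/(N-k)$, where $C_2$ depends only on
$K$.
The product over $k\ge(1-\delta)N$ therefore has norm at most
\[
  \exp\bigl(N\delta\log(C_2e/\delta)+o(N)\bigr).
\]
For the other factors we use the choice of $\varepsilon$.
By compactness there is an integer $\nu\ge1$ with
$\|X(-1,e^{-\pi is})^\nu\|<e^{\nu h(K)/2}$ for all $\delta\le s\le\varepsilon$.
A product of $\nu$ consecutive factors with $k<(1-\delta)N$ differs from such a
power by $o(1)$.
Hence the product over $n\le k<(1-\delta)N$ has norm at most
$\exp(\varepsilon Nh(K)/2+o(N))$.

We insert these bounds in \eqref{eq:reduce} and divide by $[N]$, whose modulus is
of order $1/N$.
This bounds $J_N(K;A^4)$ on the circle $|\zeta|=1$.
By the maximum principle the same bound holds at $\zeta=0$, where
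$A^4=e^{2\pi i/N}$.
Letting $N\to\infty$ and then $\delta\to0$, we obtain
\[
  v(K)\le(1-\varepsilon)h(K)+\frac\varepsilon2h(K)<h(K).
\]
Finally, if $K$ is hyperbolic and satisfies Conjecture~\ref{conj:VC}, then
$h(K)\ge v(K)=\Vol(S^3\setminus K)/2\pi>0$, so this inequality applies.
\end{proof}

\end{document}
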